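\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HN}{\mathrm{HC}^{-}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Cat}{\mathtt{Cat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
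\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{even}}

\begin{document}

\title[Riemann--Roch for free loop spaces]{A Riemann--Roch theorem for free loop spaces and smoothing of elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:E\to B$ be a fibration whose fibre is a simply connected, rationally elliptic finite complex. For simply connected $B$, we prove that the free loop transfer of $p$ is homogeneous for the Hodge decompositions of ordinary and $S^1$-equivariant loop homology. From a fibrewise form of this result we deduce that, over any base, the Dwyer--Weiss--Williams obstruction to replacing $p$ by a bundle of compact smooth manifolds vanishes rationally. This solves the rational compact fibre smoothing problem for all such fibres.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a simply connected space of finite type, with free loop space $\LL X$. Running each loop twice defines an operator $\psi$ on the rational homology and on the rational $S^1$-equivariant homology of $\LL X$. Its eigenspaces form the \emph{Hodge decompositions}
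\begin{equation}\label{hodge}
\rH_\ast(\LL X,\Q)=\bigoplus_{w\ge 0}\rH^{(w)}_\ast(\LL X,\Q)\,,\qquad
\rH^{S^1}_\ast(\LL X,\Q)=\bigoplus_{w\in\Z}\rH^{S^1,(w)}_\ast(\LL X,\Q)\,,
\end{equation}
where $\psi$ acts by $2^w$ in weight $w$ (see \cite{BFG91})\footnote{In the equivariant case, conventions in the literature differ by an overall shift of $w$. This does not affect our statements.}. Berest, Ramadoss and Zhang \cite{BRZ} proved that the loop product and the string bracket of a rationally elliptic closed manifold are homogeneous for \eqref{hodge}. Their proof combines the Duflo--Kontsevich theorem with the observation that the Todd class of an elliptic space is trivial.

In algebraic geometry the Todd class also measures the failure of direct images to commute with Adams operations. In this paper we establish the corresponding result for free loop spaces and apply it to bundles of manifolds.

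By an \emph{elliptic fibration} we mean a fibration $p:E\to B$ over a connected CW complex whose fibre $F$ is homotopy equivalent to a simply connected finite complex with $\dim\pi_\ast(F)\otimes\Q<\infty$. We put
$$
c:=\dim\pi_{\odd}(F)\otimes\Q-\dim\pi_{\ev}(F)\otimes\Q\ .
$$
By a theorem of Halperin, $c\ge 0$ (see \cite[Prop.~32.10]{FHT}). Any fibration with finite fibre has a \emph{free loop transfer} $\tau:C_\ast(\LL B)\to C_\ast(\LL E)$, an $S^1$-equivariant map of degree zero. It is the Hochschild homology version of the transfer in Waldhausen's $A$-theory. For a smooth bundle of closed manifolds it is a composite of two Pontryagin--Thom maps of the kind used in string topology \cite{LM}.

\begin{theorem}\label{RR}
Let $p:E\to B$ be an elliptic fibration over a simply connected base of finite type. Then $\tau\psi=2^c\,\psi\tau$, both in ordinary and in $S^1$-equivariant homology. Thus, for all $w$,
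$$
\tau\big[\rH^{(w)}_\ast(\LL B,\Q)\big]\subseteq \rH^{(w-c)}_\ast(\LL E,\Q)\,,\qquad
\tau\big[\rH^{S^1,(w)}_\ast(\LL B,\Q)\big]\subseteq \rH^{S^1,(w-c)}_\ast(\LL E,\Q)\ .
$$
\end{theorem}

Our main application concerns a question studied by Casson and Gottlieb \cite{CG}:
\begin{center}
Which fibrations are equivalent to bundles of compact smooth manifolds?
\end{center}
Call a fibration \emph{smoothable} if it is fibre homotopy equivalent to a smooth bundle with compact fibres, possibly with boundary. Dwyer, Weiss and Williams \cite{DWW} attached to every fibration with finite fibres $F_b$ a class
$$
o(p)\in\pi_0\lim_{b\in B}\Wh(F_b)\,,
$$
where $\Wh$ is the smooth Whitehead spectrum and $\lim$ denotes the homotopy limit, that is, the spectrum of sections. They proved that a fibration over a finite complex is smoothable if and only if $o(p)=0$. Let $o(p)_\Q$ be the image of $o(p)$ in $\pi_0\lim_b\Wh(F_b)_\Q$. This group is large in general: the homotopy groups of $\Wh(F)_\Q$ consist of the higher rational $K$-groups of $\Z$ and all but one of the Hodge components of the reduced equivariant homology of $\LL F$.

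\begin{theorem}\label{smooth}
For every elliptic fibration $p:E\to B$, we have $o(p)_\Q=0$. Consequently, there is a map $B'\to B$ with connected, rationally acyclic fibres such that the pullback of $p$ to any finite complex over $B'$ is smoothable.
\end{theorem}

There is no assumption here on the dimension of $B$, on $\pi_1(B)$ or on the monodromy. In particular, the theorem applies to the universal fibration over $B\mathrm{aut}(F)$.

\begin{corollary}\label{cor}
Let $F$ be a simply connected, rationally elliptic finite complex.\\
$(a)$ Every nonzero class in $\rH^\ast(B\mathrm{aut}(F),\Q)$ is nonzero on some bundle of compact smooth manifolds homotopy equivalent to $F$.\\
$(b)$ For $k\ge1$, every element of $\pi_k(\mathrm{aut}(F))$ has a positive multiple that is represented by a family of diffeomorphisms of a compact manifold homotopy equivalent to $F$.
\end{corollary}

Examples of Klein and Williams \cite[Sect.~1]{KW} show that neither ellipticity nor rationalization can be dropped from Theorem~\ref{smooth}. There are fibrations with fibre a wedge of spheres for which $o(p)_\Q\neq0$, and there is a non-smoothable fibration over $S^3$ with fibre $S^3$. Note also that our manifolds have boundary and that we do not control their dimension.

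The earlier positive results known to us modify the fibre or restrict the base. Any fibration with finite base and fibre becomes smoothable after the fibre is multiplied by a torus \cite{CG}, or by any finite complex of Euler characteristic zero (see \cite{KW}). A fibration with a section has a compact \emph{topological} bundle structure if the dimension of the base is at most twice the connectivity of the fibre \cite{KW}. Recently, Naef and Stoll \cite{NS1,NS2} constructed rational models for the fibrewise transfer in Hochschild homology and conjectured a refinement to negative cyclic homology. It is in negative cyclic homology that we must compute, and we do so without models.

We now outline the proofs. Following an idea of Atiyah \cite{At} and Nori \cite{No} from $K$-theory, we recover $\psi$ from the involution of $F\times F$. The Riemann--Roch problem then becomes one of comparing two equivariant local systems on $F\times F$: the constant one and the direct image of the constant one from the diagonal. Manifolds are handled by the Koszul complex of the normal bundle. In its place we use the spaces $F\times_{P_nF}F$, where $P_nF$ is the $n$-th Postnikov section. When $F$ is elliptic, all these spaces have finite-dimensional rational homology, and they reach the diagonal rationally after finitely many steps. Each generator of $\pi_\ast(F)\otimes\Q$ contributes a factor $2^{\pm1}$, which gives Theorem~\ref{RR}.

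The argument works in families and is automatically $S^1$-equivariant. It shows that the cyclic trace of $o(p)$ is fixed by $2^c\psi$. Since this trace lives in positive Hodge weights, it vanishes. By Goodwillie's theorem, the only remaining part of $o(p)_\Q$ consists of the Borel classes of the flat bundles $\rH_\ast(F_b,\R)$. We show that these vanish by studying the weights of a reductive group acting on the minimal model of $F$.

Section~\ref{secpower} describes $\psi$ in terms of symmetric squares of categories. Section~\ref{secbott} carries out the comparison along the Postnikov tower. In Section~\ref{secRR} we prove Theorem~\ref{RR} and its fibrewise form, and in Section~\ref{secsmooth} we prove Theorem~\ref{smooth}.

\section{Power operations and symmetric squares}\label{secpower}

All limits, colimits and fibre products are taken in the homotopical sense. Chains have rational coefficients unless stated otherwise.

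\subsection{Local systems}\label{secloc}
Let $\D(\Q)$ be the derived $\infty$-category of $\Q$, and let $\Cat$ be the $\infty$-category of small DG categories over $\Q$ up to Morita equivalence. For a space $X$, put $\Loc(X):=\mathrm{Fun}(X,\D(\Q))$, and let $\cP(X)\in\Cat$ be its subcategory of compact objects. For a map $f$ of spaces, the pullback $f^\ast$ has a left adjoint $f_!$, which preserves compact objects and satisfies base change and the projection formula. The resulting covariant functor $\cP$ preserves colimits and takes products to tensor products. If $X$ is connected, with Kan loop group $G$, then $\cP(X)$ is the category of perfect $\Q[G]$-modules.

We write $\one$ for the constant local system of rank one. If $X$ is simply connected and $\dim\rH_\ast(X,\Q)<\infty$, then $\one$ is compact, since the minimal resolution of $\Q$ over $C_\ast(\Omega X)$ is generated by $\rH_\ast(X,\Q)$.

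Hochschild homology is a functor $\HH$ from $\Cat$ to complexes with $S^1$-action. It is \emph{additive}: a cofibre sequence $\Phi'\to\Phi\to\Phi''$ of exact functors gives a natural equivariant homotopy $\HH(\Phi)\simeq\HH(\Phi')+\HH(\Phi'')$ (see \cite{Ke}). We put $\HN:=\HH^{hS^1}$. For any functor on $\Cat$, we abbreviate its argument $\cP(X)$ to $X$. By \cite{Go85}, there is an equivariant equivalence $\HH(X)\simeq C_\ast(\LL X)$. If $p:E\to B$ has finite fibres, then $p^\ast$ preserves compact objects, and the free loop transfer is $\tau:=\HH(p^\ast)$.

\subsection{The operator $\psi$}
Let $C_2=\{1,\sigma\}\subset S^1$, and let $q:S^1\to S^1$ be the double cover. Let $\mathrm{C}(\A)$ be the cyclic bar construction of a DG category $\A$. Its edgewise subdivision $[n]\mapsto \mathrm{C}_{2n+1}(\A)$ carries an action of $C_2$ by half-turns, and the coinvariants again form a cyclic module. We denote its realization by $\rT(\A)$. Subdivision does not change the realization \cite[Sect.~1]{BHM}, and $C_2\subset S^1$ acts trivially on homology. Hence projection to the coinvariants is a natural equivariant equivalence
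\begin{equation}\label{HT}
\HH(\A)\xrightarrow{\ \sim\ } q^\ast\rT(\A)\ .
\end{equation}
In particular, $\rT$ is a functor on $\Cat$. Since $Bq$ is a rational equivalence, \eqref{HT} induces natural equivalences
\begin{equation}\label{HT2}
\HH(\A)_{hS^1}\xrightarrow{\ \sim\ }\rT(\A)_{hS^1}\,,\qquad \rT(\A)^{hS^1}\xrightarrow{\ \sim\ }\HN(\A)\ .
\end{equation}

For $\A=\Q[G]$, with $G$ the loop group of $X$, there is a map of cyclic modules
\begin{equation}\label{double}
g_0\otimes\dots\otimes g_n\,\mapsto\, g_0\otimes\dots\otimes g_n\otimes g_0\otimes\dots\otimes g_n\ .
\end{equation}
Its realization $\HH(X)\to\rT(X)$ corresponds to the doubling of loops (see \cite[Sect.~2]{BHM}, \cite{BFG94} and \cite[Sect.~2.1]{BRZ}). Through \eqref{HT} and \eqref{HT2}, it induces the operator $\psi$ on $\HH(X)$, on $\HH(X)_{hS^1}$ and on $\HN(X)$.

\subsection{Symmetric squares}
Put $\rS\A:=(\A\otimes\A)\rtimes C_2$. This DG category represents the homotopy orbits of the swap in $\Cat$. Thus $\rS\cP(X)\simeq\cP(\rS X)$, where $\rS X:=(X\times X)_{hC_2}$. If $f^\ast$ preserves compact objects, there is a canonical equivalence
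\begin{equation}\label{Sf}
\rS(f^\ast)\simeq(\rS f)^\ast\ .
\end{equation}
Indeed, on Ind-completions the orbits and fixed points of $C_2$ agree, and the contravariant functor $\Loc$ is symmetric monoidal and takes colimits to limits.

Let $\eps$ denote the sign representation of $C_2$, viewed as a local system on any space over $BC_2$. Let $\Delta:X\times BC_2\to\rS X$ be the diagonal. Define functors $\iota_\pm:\cP(X)\to\cP(X\times BC_2)$ by $\iota_+M=M\boxtimes\one$ and $\iota_-M=M\boxtimes\eps$.

\begin{proposition}\label{twisted}
There is an equivariant natural transformation $\rho:\HH(\rS\A)\to\rT(\A)$ of functors on $\Cat$ such that, for connected $X$, the map
$$
\Psi_X:=\rho\circ\big(\HH(\Delta_!\iota_+)-\HH(\Delta_!\iota_-)\big):\ \HH(X)\to\rT(X)
$$
is equivariantly homotopic to the realization of \eqref{double}.
\end{proposition}

The map $\rho$ is the projection onto the twisted sector in the orbifold decomposition of Hochschild homology ({\it cf.} \cite{Ba,Nd,ABL}). We construct it directly, to keep track of the circle action.

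\begin{proof}
We write the formula for a DG algebra; for a category one inserts the objects. Let $x_i=(a_i^0\otimes a_i^1)\sigma^{e_i}$ for $0\le i\le n$, with upper indices in $\Z/2$, and put $s_i=e_0+\dots+e_{i-1}$. If $e_0+\dots+e_n$ is even, we send $x_0\otimes\dots\otimes x_n$ to zero. If it is odd, we send it, with the Koszul sign, to
$$
a_0^{s_0}\otimes\dots\otimes a_n^{s_n}\otimes a_0^{s_0+1}\otimes\dots\otimes a_n^{s_n+1}\ .
$$
Picture $x_i$ as two labelled strands that cross when $e_i=1$. Closing up the strands gives a double cover of the circle. When this cover is connected, we read the labels along it. The two possible starting points differ by a half-turn, so they give the same coinvariant. Hence $\rho$ commutes with the faces, degeneracies and cyclic operators. It is strictly natural in DG functors, so it descends to $\Cat$.

Now let $A=\Q[G]$. The two homomorphisms $\pi_\pm:A[C_2]\to A$, $\sigma\mapsto\pm1$, identify $A[C_2]$ with $A\times A$. They therefore identify $\HH(A[C_2])$ with $\HH(A)\oplus\HH(A)$, and $\HH(\iota_\pm)$ are the inclusions of the summands. The cyclic module $\mathrm{C}(A[C_2])$ splits into an even and an odd part according to the total exponent of $\sigma$. We have $\pi_-=\pi_+$ on the even part and $\pi_-=-\pi_+$ on the odd part. It follows that $\pi_+$ is an equivalence on the odd part, and that its inverse is $\HH(\iota_+)-\HH(\iota_-)$. Finally, $\Delta_!$ is induced by $g\sigma^e\mapsto(g\otimes g)\sigma^e$. On the odd part, the composite of this map with $\rho$ equals $\pi_+$ followed by \eqref{double}.
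\end{proof}

By construction, $\Psi_X$ is natural in $X$, and so is the endomorphism $\psi$ of $\HN(X)$. The functor $C_\ast(-)$ is left Kan extended from the point, and $\Omega^\infty\HN(\ast)$ is the discrete set $\Q$. Hence the natural transformations $C_\ast(X)\to\HN(X)$ are classified by $\Q$. Let $\kappa$ be the one corresponding to $1$, and put
$$
\rW(X):=\mathrm{cofibre}\big[\,\kappa:C_\ast(X)\to\HN(X)\,\big]\ .
$$
Since $\psi(1)=1$, there is a natural homotopy $\psi\kappa\simeq\kappa$. Thus $\psi$ induces a natural endomorphism of $\rW$.

\begin{lemma}\label{invertible}
If $X$ is simply connected of finite type and $c\ge0$, then $1-2^c\psi$ is an equivalence of $\rW(X)$.
\end{lemma}

\begin{proof}
The skeleta of $BS^1=\CC\mathbb{P}^\infty$ present $\rW(X)$ as the limit of a tower whose layers are $C_\ast(\LL X,X)$ for $j=0$ and $C_\ast(\LL X)[-2j]$ for $j\ge1$. The map $Bq$ is cellular, of degree $2^j$ on the $2j$-cell. Hence $\psi$ acts on the tower, and it multiplies the weight $w$ homology of the $j$-th layer by $2^{w+j}$. By \cite{BFG91}, $\rH^{(0)}_\ast(\LL X,\Q)=\rH_\ast(X,\Q)$, so $w+j\ge1$ in every layer. Therefore $1-2^c\psi$ is an equivalence on each layer, and hence on the limit.
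\end{proof}

\section{The Bott class of an elliptic fibration}\label{secbott}

By a \emph{flat bundle} we mean a local system of finite-dimensional vector spaces. For a flat bundle $U$, we put $\lambda_{-1}(U):=\sum_j(-1)^j[\Lambda^jU]$.

\subsection{Eilenberg--MacLane fibrations}

\begin{lemma}\label{EM}
Let $i:Z'\to Z$ be a map with fibres $K(\pi,m)$, where $m\ge1$ and $\pi$ is a finitely generated abelian group. Let $U$ be the flat bundle on $Z$ formed by the groups $\pi\otimes\Q$.\\
$(a)$ If $m$ is odd, then $i_!\one$ has a finite filtration with quotients $\Lambda^jU[jm]$, $j\ge0$.\\
$(b)$ If $m$ is even, then $\one$ has a finite filtration with quotients $\Lambda^jU[j(m+1)]\otimes i_!\one$, $j\ge0$.
\end{lemma}

\begin{proof}
The local system $i_!\one$ consists of the chains on the fibres of $i$. In case $(a)$, we take its Postnikov filtration.

In case $(b)$, put $\Gamma=\mathrm{Aut}(\pi)$. Every fibration with fibre $K(\pi,m)$ is pulled back from the zero section $B\Gamma\to K(\pi,m+1)_{h\Gamma}$, so by base change we may assume that $i$ is this section. Then $\Loc(Z)$ is the category of modules in $\Loc(B\Gamma)$ over the augmented commutative algebra $R=C_\ast(K(\pi,m))$. The object $i_!\one$ corresponds to $R$, and $\one$ to the augmentation module.

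The augmentation ideal $\bar R$ has homology $\Sym^jU$ in degree $jm$, $j\ge1$. Multiplication by $2$ on $\pi$ induces an endomorphism $\theta$ of $\bar R$ in $\Loc(B\Gamma)$, which acts on $\Sym^jU$ by $2^j$. In the triangle $\tau_{>m}\bar R\to\bar R\to U[m]$, the map $\theta-2$ is invertible on the first term and zero on the last. So the connecting map vanishes, and we get a section $U[m]\to\bar R$. It extends to a map of augmented commutative algebras $\Sym(U[m])\to R$, which is an isomorphism on homology. The Koszul resolution of the augmentation module of $\Sym(U[m])$ now gives the required filtration.
\end{proof}

\subsection{The Postnikov tower of the diagonal}
Let $p:E\to B$ be an elliptic fibration. Put $Z:=(E\times_BE)_{hC_2}$, and let $\delta:E\times BC_2\to Z$ be the diagonal. The fibre of $Z\to B$ over $b$ is $\rS F_b$. Let
$$
\mathcal{K}:=\lim_{b\in B}\cP(\rS F_b)\,\subset\,\Loc(Z)
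$$
be the category of local systems that are compact on each fibre. Flat bundles on $B\times BC_2$ act on $K_0(\mathcal K)$ by tensor product. Let $\Pi_n$ be the flat bundle $\pi_n(F_b)\otimes\Q$ on $B$, and let $\Pi_\ev$ and $\Pi_\odd$ be the sums of the $\Pi_n$ over even and odd $n$.

\begin{proposition}\label{bott}
The local systems $\one$ and $\delta_!\one$ belong to $\mathcal K$, and in $K_0(\mathcal K)$ we have
$$
\lambda_{-1}(\Pi_\ev\otimes\eps)\cdot[\one]\,=\,\lambda_{-1}(\Pi_\odd\otimes\eps)\cdot[\delta_!\one]\ .
$$
\end{proposition}

\begin{proof}
Let $E\to P_nE\to B$ be the fibrewise Postnikov tower, so that $P_1E=B$. Put
$$
Z_n:=(E\times_{P_nE}E)_{hC_2}\ .
$$
Then $Z_1=Z$, and we have maps $i_n:Z_n\to Z_{n-1}$ and diagonals $\delta_n:E\times BC_2\to Z_n$ over $B\times BC_2$. Let $\mathcal K_n\subset\Loc(Z_n)$ consist of the local systems that are compact on each fibre of $Z_n\to B$. By base change, $(i_n)_!$ maps $\mathcal K_n$ to $\mathcal K_{n-1}$. By the projection formula, it commutes with the action of flat bundles on $B\times BC_2$.

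We first check that $\one\in\mathcal K_n$. The fibre of $Z_n\to B\times BC_2$ is $Y_n=F\times_{P_nF}F$. This space fibres over $F$, with fibre the $n$-connected cover $F\langle n\rangle$, so it is simply connected. The map $F\langle n\rangle\to F$ is injective on rational homotopy. By the mapping theorem \cite[Thm.~28.6]{FHT}, $F\langle n\rangle$ has finite rational category. As its rational homotopy is finite-dimensional, so is its rational homology \cite[Prop.~32.4]{FHT}. Hence $\dim\rH_\ast(Y_n,\Q)<\infty$, and $\one$ is compact on $Y_n$. The constant system on $(Y_n)_{hC_2}$ is a retract of the direct image of the one on $Y_n$, so it is compact too.

Next, the fibres of $i_n$ are of type $K(\pi_nF,n-1)$. We claim that the associated flat bundle on $Z_{n-1}$ is $\Pi_n\otimes\eps$. Since $F$ and $Y_{n-1}$ are simply connected, $\delta_{n-1}$ is an isomorphism on $\pi_1$, and we may check this along $\delta_{n-1}$. There the fibre of $i_n$ is the loop space of the fibre $K(\pi_nF,n)$ of $P_nE\to P_{n-1}E$, and $\sigma$ acts by reversing loops. This proves the claim.

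Let $u_n\in K_0(\mathcal K)$ be the class of the direct image of $\one\in\mathcal K_n$. Lemma~\ref{EM} gives
$$
u_n=\lambda_{-1}(\Pi_n\otimes\eps)\,u_{n-1}\quad(n\text{ even})\,,\qquad
u_{n-1}=\lambda_{-1}(\Pi_n\otimes\eps)\,u_n\quad(n\text{ odd})\ .
$$
Choose $N$ with $\Pi_n=0$ for $n>N$. By induction,
$$
\lambda_{-1}(\Pi_\ev\otimes\eps)\,u_1=\lambda_{-1}(\Pi_\odd\otimes\eps)\,u_N\ .
$$
The fibre $\Omega F\langle N\rangle$ of $\delta_N$ is connected and rationally acyclic, so $(\delta_N)_!\one\simeq\one$. Thus $u_N=[\delta_!\one]$, while $u_1=[\one]$.
\end{proof}

\begin{corollary}\label{bottcor}
Let $t$ be a homomorphism from $K_0(\mathcal K)$ to a rational vector space. Assume that $t(\eps\cdot x)=-t(x)$, and that $t(U\cdot x)=\mathrm{rk}(U)\,t(x)$ for all flat bundles $U$ on $B$. Then $t(\one)=2^c\,t(\delta_!\one)$.
\end{corollary}

\begin{proof}
Since $\Lambda^j(U\otimes\eps)=\Lambda^jU\otimes\eps^j$, we have $t(\lambda_{-1}(U\otimes\eps)\,x)=2^{\mathrm{rk}(U)}\,t(x)$. Apply $t$ to Proposition~\ref{bott}.
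\end{proof}

\section{The Riemann--Roch theorem}\label{secRR}

\subsection{The free loop transfer}

\begin{proof}[Proof of Theorem~\ref{RR}]
Let $\pi:Z\to B$ and $j:Z\to\rS E$ be the natural maps. For $N\in\mathcal K$, define
$$
\Phi_N:\Loc(B)\to\Loc(\rS E)\,,\qquad M\mapsto j_!(\pi^\ast M\otimes N)\ .
$$
This functor takes the generator $b_!\one$ of $\cP(B)$ to the direct image of $N|_{\rS F_b}$, so it preserves compact objects. By additivity, the formula
$$
t(N):=\rho\circ\big(\HH(\Phi_N)-\HH(\Phi_{\eps\otimes N})\big)
$$
defines a homomorphism from $K_0(\mathcal K)$ to the vector space of homotopy classes of equivariant maps $\HH(B)\to\rT(E)$. Every flat bundle on $B$ is trivial, so Corollary~\ref{bottcor} applies to $t$.

The space $Z$ is the pullback of $\rS p:\rS E\to\rS B$ along $\Delta$. Base change therefore gives $\Phi_{\one}\simeq(\rS p)^\ast\Delta_!\iota_+$ and $\Phi_\eps\simeq(\rS p)^\ast\Delta_!\iota_-$. By \eqref{Sf} and the naturality of $\rho$,
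$$
t(\one)=\rT(p^\ast)\circ\Psi_B\ .
$$
On the other hand, $j\delta=\Delta$, so the projection formula gives $\Phi_{\delta_!\one}\simeq\Delta_!\iota_+p^\ast$ and $\Phi_{\eps\otimes\delta_!\one}\simeq\Delta_!\iota_-p^\ast$. Hence
$$
t(\delta_!\one)=\Psi_E\circ\HH(p^\ast)\ .
$$
We conclude that $\rT(p^\ast)\Psi_B\simeq2^c\,\Psi_E\HH(p^\ast)$ as $S^1$-equivariant maps. The equivalences \eqref{HT} and \eqref{HT2} are natural, so they identify $\rT(p^\ast)$ with $\tau$. By Proposition~\ref{twisted}, they identify $\Psi$ with $\psi$. Thus $\tau\psi=2^c\psi\tau$ on the underlying complexes and on their homotopy orbits. If $\alpha$ has weight $w$, this gives $\psi\tau\alpha=2^{w-c}\tau\alpha$.
\end{proof}

\subsection{The fibrewise version}
From now on, $B$ is any connected CW complex. Let $\A:B\to\Cat$ be a diagram. An object $M\in\lim_b\A_b$ is the same thing as a map to $\A$ from the constant diagram $\cP(\ast)$. Applying $\HH$ to this map, we obtain a class
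$$
\ch(M)\in\pi_0\lim_b\HN(\A_b)\,,
$$
which is additive in $M$ and natural in $\A$. A flat bundle $U$ on $B$ is an endomorphism of the constant diagram $\cP(\ast)$. It induces an equivariant endomorphism of the constant diagram $\Q$, whose homotopy class lies in $\rH^0(B\times BS^1,\Q)=\Q$ and equals $\mathrm{rk}(U)$. Therefore
\begin{equation}\label{rank}
\ch(U\otimes M)=\mathrm{rk}(U)\,\ch(M)\ .
\end{equation}
Taking $\A_b=\cP(F_b)$ and $M=\one$, we get the \emph{cyclic Euler class}
$$
e(p):=\ch(\one)\in\pi_0\lim_b\HN(F_b)\ .
$$

\begin{theorem}\label{fibrewise}
For every elliptic fibration, $e(p)=2^c\,\psi\,e(p)$. The image of $e(p)$ in $\pi_0\lim_b\rW(F_b)$ is zero.
\end{theorem}

\begin{proof}
For $N\in\mathcal K=\lim_b\rS\cP(F_b)$, put $t(N):=\rho\big(\ch(N)-\ch(\eps\otimes N)\big)$. By \eqref{HT2}, we may view this as an element of $\pi_0\lim_b\HN(F_b)$. By \eqref{rank}, Corollary~\ref{bottcor} applies to $t$.

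The object $\delta_!\one$ is the image of $\one\in\lim_b\cP(F_b)$ under the natural transformation $\Delta_!\iota_+$, and $\eps\otimes\delta_!\one$ is its image under $\Delta_!\iota_-$. Hence $t(\delta_!\one)=\psi\,e(p)$.

Let $u:\cP(\ast)\to\cP(F_b)$ be the map of diagrams given by $\one$, that is, the pullback along $F_b\to\ast$. By \eqref{Sf}, the objects $\one$ and $\eps$ of $\mathcal K$ are the images under $\rS(u)$ of $\one,\eps\in\cP(BC_2)$. The naturality of $\rho$ gives
$$
t(\one)=\HN(u)(\psi(1))=\HN(u)(1)=e(p)\ .
$$
This proves the first statement. By Lemma~\ref{invertible}, $1-2^c\psi$ is an equivalence of the diagram $b\mapsto\rW(F_b)$, and hence of its limit. The second statement follows.
\end{proof}

\section{Application to fibre smoothing}\label{secsmooth}

\subsection{Borel classes}
For a real or complex flat bundle $U$ on $B$ and an odd integer $k\ge3$, let $\beta_k(U)\in\rH^{2k-1}(B,\R)$ be its Borel (Kamber--Tondeur) class. It is additive in exact sequences and changes sign under duality. We use two further facts.

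\begin{itemize}
\item[(B1)] Let $\pi_1(B)\to G(\CC)$ be a homomorphism to a connected reductive group, and let $U$ be a virtual representation of $G$. Then $\beta_k(U)$ is obtained by transgression from the invariant polynomial $\ch_k(U)$, the degree $k$ part of the character of $U$. So it depends linearly on the class of $\ch_k(U)$ modulo decomposable invariants (see \cite{Bu}).
\item[(B2)] For a smooth bundle with closed fibres $M_b$, one has $\sum_i(-1)^i\beta_k(\rH_i(M_b,\R))=0$ (see \cite{BL}).
\end{itemize}

\begin{proposition}\label{borel}
For every elliptic fibration and every odd $k\ge3$,
$$
\sum_i(-1)^i\beta_k(\rH_i(F_b,\R))=0\ .
$$
\end{proposition}

Let $(\Lambda V,d)$ be the minimal Sullivan model of $F$, and put $H:=\sum_i(-1)^i[\rH^i(\Lambda V,d)]$. We begin with a count of weights in the spirit of \cite{FH} and \cite{KP}. Let a complex torus $T$ act on $(\Lambda V,d)\otimes\CC$, preserving $V\otimes\CC$. Call a nonzero character \emph{primitive} if it is not a proper multiple of another. For primitive $\lambda$, let $m(\lambda)$ be the number of weights of $V^\odd$ that are positive multiples of $\lambda$, minus the corresponding number for $V^\ev$. Weights are counted with multiplicity. Let $m_0$ be the same difference for the zero weight. Then
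\begin{equation}\label{sumc}
c=m_0+\sum_\lambda m(\lambda)\ .
\end{equation}

\begin{lemma}\label{weights}
$(a)$ We have $m_0\ge0$, and $m(\lambda)$ is at least the multiplicity of $\lambda$ in $V^\odd$.\\
$(b)$ View the character of $H$ as a power series on $\mathrm{Lie}(T)$. If $m_0>0$, it is zero. If $m_0=0$, it is the product of the polynomial $P:=\prod_\lambda\lambda^{m(\lambda)}$ and an invertible power series.
\end{lemma}

\begin{proof}
Let $d'$ be the associated pure differential. It is zero on $V^\ev$, and on $V^\odd$ it is the component of $d$ in $\Lambda V^\ev$. By \cite[Prop.~32.4]{FHT}, $\rH^\ast(\Lambda V,d')$ is finite-dimensional. So is its summand $\Lambda V^\ev/(d'V^\odd)$.

$(a)$ Choose a basis of weight vectors, and set to zero all even generators whose weight is not a positive multiple of $\lambda$. In the remaining polynomial ring, the elements $d'y$ generate an ideal of finite codimension. By Krull's theorem, the number of nonzero ones is at least the number of variables. Since $d'y$ is decomposable, it can be nonzero there only if the weight of $y$ lies in $\{2\lambda,3\lambda,\dots\}$. This proves the second claim. Keeping only the even generators of weight zero proves the first.

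$(b)$ The spectral sequence from $\rH^\ast(\Lambda V,d')$ to $\rH^\ast(\Lambda V,d)$ of \cite[Sect.~32]{FHT} is $T$-equivariant, so we may compute the character using $d'$. This differential preserves the grading in which even generators $x$ have degree $|x|$ and odd generators $y$ have degree $|y|+1$. Writing $\alpha_x$ and $\alpha_y$ for the weights, we find that the graded character is
$$
\prod_y\big(1-z^{|y|+1}e^{\alpha_y}\big)\Big/\prod_x\big(1-z^{|x|}e^{\alpha_x}\big)\ .
$$
It is a polynomial in $z$, and we let $z\to1$ at a generic point of $T$. The factors of weight zero together tend to $0$ if $m_0>0$, and to a nonzero constant if $m_0=0$. Each remaining factor $1-e^\alpha$ is $\alpha$ times an invertible power series.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{borel}]
The automorphisms of $(\Lambda V,d)$ form a linear algebraic group over $\Q$, and those homotopic to the identity form a normal unipotent subgroup \cite[Sect.~6]{Su}. Let $G$ be a Levi subgroup, and choose $V$ to be $G$-stable. Dividing the monodromy by the unipotent radical gives a homomorphism $\pi_1(B)\to G(\Q)$. The flat bundles $\rH^i(F_b,\Q)$ have filtrations whose associated graded bundles come from the $G$-modules $\rH^i(\Lambda V,d)$. It therefore suffices to prove that $\beta_k(H)=0$. Similarly, $V$ is an associated graded of the dual of $\pi_\ast(F_b)\otimes\Q$, so $\pi_1(B)$ preserves a lattice in $V$. Passing to a finite cover of $B$, which is injective on real cohomology, we may assume that $G$ is connected.

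Modulo decomposables, the invariants of degree $k$ of $G_\CC$ are the direct sum of those of its simple factors. Call a simple factor $S$, taken simply connected, \emph{essential} if $\ch_k(H|_S)$ is not decomposable. If there is no essential factor, we are done by (B1). So let $S$ be essential. We apply Lemma~\ref{weights} to its maximal torus.

\smallskip
\emph{Step 1: $S=\mathrm{SL}_k$ and $c=k$.}
Since $S$ has a basic invariant of odd degree $k$, it is of type $A_n$ with $3\le k\le n+1$, of type $D_n$ with $k=n\ge5$, or of type $E_6$ with $k\in\{5,9\}$. Every nontrivial irreducible representation of such a group has a primitive weight, namely a minuscule weight or a root. The group $S$ acts nontrivially on $V$, and hence on $V^\odd$, because $m(\lambda)\ge0$ for all $\lambda$. So the weights of $V^\odd$ include a Weyl orbit $\cO$ of primitive weights.

By Lemma~\ref{weights}, $m_0=0$, and $P$ is divisible by $\prod_{\lambda\in\cO}\lambda$. Both of these polynomials are Weyl invariant, and so is the invertible series in Lemma~\ref{weights}$(b)$. Since $\ch_k(H|_S)$ is not decomposable, we must have $P=\prod_{\lambda\in\cO}\lambda$ and $|\cO|=k$. Thus $m$ is the indicator function of $\cO$, and $c=k$ by \eqref{sumc}. A nonzero Weyl orbit in rank $n$ has at least $n+1$ elements, and in type $E_6$ at least $27$. Hence $S=\mathrm{SL}_k$. Up to an outer automorphism, $\cO$ is the set $\{x_1,\dots,x_k\}$ of weights of the standard representation.

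\smallskip
\emph{Step 2: the nontrivial part of one of the $S$-modules $V^\odd$, $V^\ev$ is the standard representation or its dual.}
By Lemma~\ref{weights}$(a)$, the only primitive weights of $V^\odd$ are the $x_i$, each with multiplicity one. So the nontrivial part of $V^\odd$ is irreducible. Write its highest weight as $\mu=(\mu_1\ge\dots\ge\mu_k)\in\Z^k$ with $\sum\mu_i=1$. If $\mu=(1,0,\dots,0)$, we are done. Otherwise $\mu$ dominates $(1,1,0,\dots,0,-1)$, which is therefore a weight of $V^\odd$. For $k\ge4$ this weight is primitive and not in $\cO$, so $k=3$. If $\mu\ne(1,1,-1)$, then $\mu$ dominates the primitive weight $(2,0,-1)$, which is again impossible. So the nonzero weights of $V^\odd$ are $x_i$ and $-2x_i$, each occurring once. Since $m$ is the indicator function of $\cO$, the module $V^\ev$ then has exactly three nonzero weights, one on each ray spanned by $-x_i$. Its nontrivial part is thus the dual of the standard representation.

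\smallskip
\emph{Step 3: conclusion.}
Let $U\subset V\otimes\CC$ be the $k$-dimensional representation found in Step~2. It is stable under $G_\CC$. By Schur's lemma, the other simple factors act trivially on $U$ and on the nontrivial part of $V^\odd|_S$. If $S'$ were a second essential factor, then $V^\odd$ would have at least $2k$ primitive weights for the maximal torus of $S\times S'$. Lemma~\ref{weights}$(a)$ and \eqref{sumc} would give $c\ge2k$, contradicting Step~1. So $S$ is the only essential factor. By Galois descent, $S$ and $U$ are defined over $\Q$.

The invariants of degree $k$ of $\mathrm{SL}_k$ are spanned modulo decomposables by $\ch_k(\lambda_{-1}U)=\pm x_1\cdots x_k$. By (B1), $\beta_k(H)$ is a multiple of $\beta_k(\lambda_{-1}U)$. Now $\pi_1(B)$ preserves a lattice $L$ in the rational form of $U$. As in \cite{BL2}, $\lambda_{-1}U$ is the alternating sum of the homology bundles of the smooth bundle of tori $(L\otimes\R)/L$. By (B2), $\beta_k(\lambda_{-1}U)=0$.
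\end{proof}

\subsection{Proof of the smoothing theorem}
Recall that $A(X)$ is the $K$-theory spectrum of the compact parametrized spectra over $X$, and that $\Wh(X)$ is the cofibre of the unit map $\Sigma^\infty_+X\to A(X)$. For a fibration with finite fibres, the constant sphere spectra on the fibres define a class $\chi(p)\in\pi_0\lim_bA(F_b)$. Its image in $\pi_0\lim_b\Wh(F_b)$ is $o(p)$, which is natural under pullback. We need three known results.

\begin{itemize}
\item[(A1)] A fibration with finite fibres over a finite complex is smoothable if and only if $o(p)=0$ \cite{DWW}.
\item[(A2)] For simply connected $X$, the square
$$
\begin{CD}
A(X)_\Q @>>> \HN(X)\\
@VVV @VVV\\
A(\ast)_\Q @>>> \HN(\ast)
\end{CD}
$$
is cartesian, and $A(\ast)_\Q\simeq K(\Z)_\Q$. The horizontal maps are the traces $A(X)\to K(\cP(X))\to\HN(X)$. This combines Waldhausen's rational equivalence $A(X)\to K(\Z[G])$ with Goodwillie's theorem \cite{Go86} (see also \cite[Sect.~3]{LT}).
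\item[(A3)] For a simply connected finite complex $X$, we have $\pi_i\Wh(X)=0$ for $i\le2$ (see \cite{Ce,WJR}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{smooth}]
The composite of the unit map with the trace takes $1$ to $1$, so it is $\kappa$. Passing to cofibres in (A2) and then to limits over $B$, we obtain a cartesian square
$$
\begin{CD}
\lim_b\Wh(F_b)_\Q @>>> \lim_b\rW(F_b)\\
@VVV @VVV\\
\mathrm{Map}(B,\Wh(\ast)_\Q) @>>> \mathrm{Map}(B,\rW(\ast))\ .
\end{CD}
$$
The homotopy groups of $\rW(\ast)$ lie in negative degrees, so $\pi_1$ of the lower right corner is zero. Hence $o(p)_\Q$ is determined by its images in the upper right and lower left corners.

The trace takes $\chi(p)$ to $e(p)$. So the first image is zero by Theorem~\ref{fibrewise}.

By Borel's theorem \cite{Bo}, the nonzero homotopy groups of $\Wh(\ast)_\Q$ are $K_{2k-1}(\Z)\otimes\Q$ for odd $k\ge3$, and the regulator embeds each of them in $\R$. The second image therefore lies in $\prod_k\rH^{2k-1}(B,K_{2k-1}(\Z)\otimes\Q)$ and is detected by the regulators. It is the class of the family of perfect complexes $C_\ast(F_b,\Z)$. By additivity, its regulators are the classes $\sum_i(-1)^i\beta_k(\rH_i(F_b,\R))$, which vanish by Proposition~\ref{borel}. This proves that $o(p)_\Q=0$.

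Let $\Wh'(X)$ be the fibre of $\Wh(X)\to\Wh(X)_\Q$. We have shown that $o(p)$ lifts to a section $s$ of the family $\Omega^\infty\Wh'(F_b)$. The homotopy groups of $\Wh'(F)$ are torsion, and by (A3) they vanish in degrees $\le1$. Let $B'\to B$ be the fibration whose fibre over $b$ is the space of paths from $s(b)$ to $0$. This fibre is equivalent to $\Omega^{\infty+1}\Wh'(F)$, a connected infinite loop space with torsion homotopy groups. It is therefore rationally acyclic. By construction, $o(p)$ pulls back to zero on $B'$, and (A1) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
$(a)$ Take $B=B\mathrm{aut}(F)$. A nonzero rational cohomology class of $B$ remains nonzero on $B'$, and hence on some finite complex over $B'$.

$(b)$ Take for $p$ the fibration over $B=S^{k+1}$ whose clutching map is the given element. The fibre of $B'\to B$ has torsion homotopy groups, so some self-map of $S^{k+1}$ of positive degree lifts to $B'$. The pullback of $p$ along this self-map is smoothable. The clutching map of a smoothing is the required family of diffeomorphisms.
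\end{proof}

\end{document}
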